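\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\Sort}{\mathsf{Sorting_u}}
\newcommand{\Feas}{\mathsf{Feasibility_u}}
\newcommand{\SM}{\mathsf{StableMatching_u}}

\begin{document}
\title{\bf On the Complexity of Trial and Error in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the trial-and-error model of Bei, Chen and Zhang, an algorithm proposes
solutions to a problem with a hidden input, and is told one violated constraint
each time. Sorting $n$ items takes $\Theta(n\log n)$ trials. We ask how much is
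saved when the hidden order comes from a linear score on $d$ known features, so
that $O(d\log n)$ bits describe it.

We show that for all $n$ and $d$ the trial complexity is $\min\{n,d^2\}$, up to
factors polylogarithmic in $n$. Thus sorting in dimension $\sqrt n$ is
essentially as hard as sorting an arbitrary order, and the number of trials can
be nearly the square of the number of hidden bits. For $n\ge d^{2+\epsilon}$ we
obtain the tight bound $\Theta(d^2\log n)$, and the exponent $2$ in this
condition is optimal. The lower bounds hold for randomized algorithms that may
propose arbitrary orders. This answers a question of Alon, Moran and Moran, who
proved the bounds $\Omega(d\log n)$ and $O(d^2\log n)$.

The same threshold governs linear feasibility with $m$ known candidate
constraints in $d$ variables. Its deterministic trial complexity is $\Theta(m)$
for $m\le d^2$ and $\Theta(d^2\log m)$ for $m\ge d^{2+\epsilon}$.

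The main tool is a composition lemma for adversaries. It multiplies the
dimension by about $b$ and the number of forced trials by about $b^2$, while
keeping the number of items small.
\end{abstract}

\section{Introduction}

An input that is hidden from an algorithm is seldom arbitrary. Often its form is
known and only a few numerical parameters are missing.
\begin{itemize}
\item A customer ranks thousands of products by weighing a few visible
attributes. The seller knows the attributes but not the weights. After seeing a
recommended list, the customer complains about one misplaced pair.
\item Employers agree on a scoring rule for applicants. A clearinghouse sees the
applications but not the rule, and hears about one blocking pair whenever it
announces an unstable matching.
\item A designer has a catalogue of linear requirements, some of which apply to
the product at hand. A failed test names one requirement that the current design
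misses.
\end{itemize}
In each case the hidden input has a short description, and one would hope that a
few failed attempts reveal enough of it.

\subsection{Trial and Error}

Bei, Chen and Zhang~\cite{BCZ13} introduced a model for such situations. An
algorithm proposes a candidate solution, called a \emph{trial}. A verification
oracle either accepts it or names one violated constraint of the oracle's
choosing. Their algorithms for sorting, stable matching and satisfiability use
$O(n\log n)$, $O(n^2\log n)$ and $O(mn)$ trials. Each bound is proportional to
the number of bits in the hidden input. In this sense a well-designed trial
makes even the least helpful error worth a constant number of bits.

It is natural to expect the same whenever the errors are linear inequalities in
the hidden parameters. The consistent parameters then form a convex set, and
convexity is behind both the sorting algorithm of~\cite{BCZ13} and its algorithm
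for Nash equilibria. We study the following question.
\begin{quote}
\emph{When errors are linear in $d$ hidden parameters, how many trials does it
take to find a solution?}
\end{quote}

\subsection{Model and Preliminaries}

In $\Sort(n,d)$ we are given $n$ distinct \emph{items} $p\in\mbR^d$. A hidden
vector $w\in\mbR^d$ gives them distinct scores $p(w)=\langle p,w\rangle$, and the
task is to list the items by increasing score. A trial is any linear order of
the items; it need not be induced by a vector. The oracle confirms the order or
returns a pair that it orders wrongly. For $d\ge n$ this is the unrestricted
problem of~\cite{BCZ13}. In general there are only $n^{O(d)}$ possible orders,
so $O(d\log n)$ freely chosen yes/no questions would identify the hidden one.

In $\Feas(m,d)$ we are given a list of $m$ affine inequalities in $d$ variables.
The hidden input is a sublist that has a solution, and the task is to find one.
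A trial is a point. The oracle confirms it or returns the index of a violated
inequality of the sublist.

We write $\D$ and $\R$ for the deterministic and the Las Vegas trial complexity,
maximized over the known items or inequalities. The final, confirmed trial is
counted, and computation is free. For $\R$, the hidden input is fixed before the
algorithm starts. The oracle may remember earlier trials, but it does not see
the algorithm's coins. Logarithms are binary, and $n,m,d\ge2$.

\subsection{Our Results and Techniques}

Two upper bounds on $\D(\Sort(n,d))$ are known: $O(n\log n)$ from~\cite{BCZ13},
and $O(d^2\log n)$ from Alon, Moran and Moran~\cite{AMM26}. The latter authors
also proved a lower bound of $\Omega(d\log n)$, and asked whether $O(d\log n)$
trials suffice. We show that the smaller of the two upper bounds is always close
to the truth.

\begin{Thm}\label{thm:sort}
We have the following bounds for sorting.
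\begin{enumerate}
\item[(a)] For all $n$ and $d$, with $M=\min\{n,d^2\}$,
\[
\Omega\big(M/\log^{15}M\big)\le\R(\Sort(n,d))\le\D(\Sort(n,d))\le O(M\log n).
\]
\item[(b)] For every fixed $\epsilon>0$ and all $n\ge d^{2+\epsilon}$, both
complexities are $\Theta(d^2\log n)$.
\end{enumerate}
\end{Thm}

Part (a) locates a threshold at $d=\sqrt n$. Above it, knowing that the order is
linear saves at most a polylogarithmic factor. At the threshold, the input has
$O(\sqrt n\log n)$ bits and yet nearly $n$ trials are needed. Part (b) gives the
exact order of growth below the threshold. It cannot extend to
$n=d^{2-\epsilon}$, where $O(n\log n)$ is smaller. Both parts transfer to stable
matching with a hidden scoring rule (Section~\ref{sec:sm}).

\begin{Thm}\label{thm:feas}
For all $m$ and $d$,
\[
\Omega\big(\min\{m,\;d^2\log(2+m/d^2)\}\big)\le\D(\Feas(m,d))
\le O\big(\min\{m,\;d^2\log m\}\big).
\]
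In particular, the complexity is $\Theta(m)$ for $m\le d^2$, and
$\Theta(d^2\log m)$ for $m\ge d^{2+\epsilon}$.
\end{Thm}

So for $m\le d^2$, no choice of trial points improves by more than a constant
factor on proposing an arbitrary point that satisfies the errors seen so far.

Both lower bounds use the same dimensions many times over. The adversary runs
$b$ small games side by side, in rounds, and every trial must play in at least
one of them. At the end of a round only one game, the \emph{survivor}, turns out
to have been real. The variables of the others are so small that the answers
given there hold automatically, and those games can be played again. About $b$
rounds fit into the same dimensions, so the number of trials grows by a factor
of about $b^2$.

For Theorem~\ref{thm:feas} one application of this idea is enough. Sorting is
harder, because a trial need not respect any linear relation among the items.
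The adversary can only use contradictions that appear as directed cycles. The
items of such a cycle are partial sums of the contradiction, and these depend on
the whole history, which leads to exponentially many items. We store the partial
sums in fresh variables, and pay for those variables by a recursion of depth
$O(\log\log d)$. For the tight bound, the recursion must lose only a constant
factor in total. This requires a second idea, in which a game survives several
times and is rolled back in between.

\subsection{Relation to Existing Work}

\noindent{\bf Sorting and matching.}
The $O(n\log n)$ bound of~\cite{BCZ13} rests on the work of Kahn and
Saks~\cite{KS84} on linear extensions. Emamjomeh-Zadeh, Gonczarowski and
Kempe~\cite{EGK20} rediscovered the model for stable matching and extended it to
many-to-many markets. The closest work to ours is~\cite{AMM26}, which introduced
the $d$-dimensional problem and also allows the oracle to lie. Its lower bound
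on the cost of lies uses a Condorcet cycle, of which every order violates some
edge. We use cycles for the same reason. What is new here is a way to fit many
long cycles, one after another, into few dimensions and few items.

\medskip\noindent{\bf Learning.}
Both of our problems are close to Angluin's model of equivalence
queries~\cite{Ang88}, and finding a survivor by elimination is her lower bound
for singletons. For a finite class $\mathcal C$ with dual Helly number $K$, the
number of queries lies between $K$ and $\lceil K\ln|\mathcal C|\rceil$
\cite{BCGS02}. See Hanneke, Livni and Moran~\cite{HLM21} for a bound in terms of
the Littlestone dimension, and for the fact that a product of this kind is needed
for some classes. For halfspaces on $m$ points in $\mbR^d$ the product is
$O(d^2\log m)$. Geometric algorithms for this problem go back to Maass and
Tur\'an~\cite{MT94}, and the upper bound in Theorem~\ref{thm:feas} is the
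standard centerpoint argument. A learner who can ask for the sign of any linear
form of its choice needs only $\widetilde O(d\log m)$ queries~\cite{HKLM20}.

\medskip\noindent{\bf Ellipsoid method.}
Cutting-plane methods~\cite{GLS88} bound the number of trials in terms of the
dimension and the bit length of the data. Our bounds concern the dimension and
the number of constraints. The hard instances use numbers of very different
magnitudes, so the two kinds of bounds do not conflict.

\section{Linear Feasibility}\label{sec:feas}

We begin with Theorem~\ref{thm:feas}, which shows the main idea in its simplest
form.

\medskip\noindent{\em Idea of the proof.}
The variables $g_1,\dots,g_b$ are a hidden permutation of known, rapidly
decreasing numbers. Their sum is known, so every trial must make some $g_j$
large. The adversary replies with one step of a binary search for a companion
variable $z_j$. This reply carries information only if $g_j$ really is large, and
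the adversary arranges that the large variable is the last one whose search ends.
It then fixes that variable and repeats at the next scale. \hfill$\square$

\begin{proof}[Formal Proof of Theorem~\ref{thm:feas}]
\emph{Upper bound.} Proposing any point that satisfies the inequalities returned
so far takes at most $m+1$ trials. For the other bound, choose one point in each
of the at most $(2m+1)^d$ faces of the arrangement. Keep those that satisfy all
returned inequalities, and propose a centerpoint of them. Every halfspace
containing the centerpoint contains a $1/(d+1)$ fraction of the kept points, so
each error discards such a fraction. Some point that solves the hidden sublist is
never discarded. Hence $O(d^2\log m)$ trials suffice.

\emph{Lower bound.} Let $b,k\ge1$, $K=2^{k+5}b$, and $v_r=K^{b-r}$ for $r\in[b]$.
The variables are $g_j,z_j$ for $j\in[b]$. The list consists of the following
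inequalities, for $j,r\in[b]$ and integers $0<t<2^k$:
\begin{align}
\textstyle\sum_i g_i&\ge\textstyle\sum_{i} v_{i}-1/4,\label{eq:L1}\\
g_j&\le v_r+1/(4b),\label{eq:L2}\\
g_j&\le v_r/(4b),\label{eq:L3}\\
z_j-(t+1/4)g_j+v_r/(16b)&\ge0,\label{eq:L4}\\
(t-1/4)g_j-z_j+v_r/(16b)&\ge0.\label{eq:L5}
\end{align}
There are $2^{k+1}b^2+1$ of them.

The adversary plays rounds $r=1,\dots,b$, and round $r$ retires an index $i_r$.
At the start of round $r$, each of the $b-r+1$ remaining indices $j$ receives the
interval $I_j=\{0,\dots,2^k-1\}$. If a trial violates \eqref{eq:L1}, or violates
\eqref{eq:L2} for a pair $(i_{r'},r')$ with $r'<r$, the adversary returns that
inequality. Otherwise the remaining $g_j$ add up to at least $v_r-1/2\ge v_r/2$,
so one of them satisfies $g_j\ge v_r/(2b)$. There are two cases.
\begin{itemize}
\item If $|I_j|=1$, the adversary returns \eqref{eq:L3} for $(j,r)$.
\item Otherwise let $t$ be the least element of the upper half of $I_j$. The left
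sides of \eqref{eq:L4} and \eqref{eq:L5} add up to $-g_j/2+v_r/(8b)<0$, so one of
them is violated, and the adversary returns it. It then replaces $I_j$ by its
upper half for \eqref{eq:L4}, and by its lower half for \eqref{eq:L5}.
\end{itemize}
The round ends when all intervals are singletons. Let $i_r$ be the last index
whose interval became a singleton, and let $\{a_r\}$ be that interval. The
adversary can thus answer at least $kb(b+1)/2$ trials.

It remains to check that the returned inequalities have a common solution. If the
play stops early, finish the remaining halvings arbitrarily. Put $g_{i_r}=v_r$
and $z_{i_r}=(a_r+1/2)v_r$. Then \eqref{eq:L1} and the returned inequalities
\eqref{eq:L2} hold. In round $r$, the index $i_r$ received only inequalities
\eqref{eq:L4} with $t\le a_r$ and \eqref{eq:L5} with $t>a_r$, and these hold.
Every other remaining index has $g_j\le v_r/K$. This gives \eqref{eq:L3}, and also
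$|z_j-(t\pm1/4)g_j|\le2^kg_j\le v_r/(32b)$, which gives \eqref{eq:L4} and
\eqref{eq:L5} for every $t$.

For $m\ge5$, take $b=\min\{\lfloor d/2\rfloor,\lfloor\sqrt{m-1}/2\rfloor\}$ and
$k=\lfloor\log((m-1)/b^2)\rfloor-1\ge1$. Then $kb^2/2$ is of the order claimed.
For $m<5$ the bound is trivial.
\end{proof}

\section{Sorting}\label{sec:sort}

The upper bounds in Theorem~\ref{thm:sort} are those of~\cite{BCZ13,AMM26}. This
section proves the lower bounds. We regard items as linear forms in $w$.

\subsection{Adversaries}

Our adversaries display a sequence of items that starts at a positive form $e$
and ends at $0$. No sensible order makes such a sequence increasing, so every
trial contradicts one of its steps. The definition below separates the random
process that the algorithm observes from its implementation with a fixed hidden
input.

\begin{Def}
An \emph{adversary} of dimension $D$ and weight $W>0$ has three parts.
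\begin{enumerate}
\item \emph{Layers.} These are finite sets $L_0,\dots,L_s$ of linear forms on
$\mbR^D$, with $L_0=\{e\}$ and $L_s=\{0\}$. The \emph{size} is $\sum_i|L_i|$. A
\emph{chain} is a choice of $p_i\in L_i$ for every $i$. Its $i$th \emph{link} is
\emph{true at $w$} if $p_{i-1}(w)<p_i(w)$.

\item \emph{A public process.} Each state has a real weight $U$, and the initial
state has weight $W$. A state with $U>0$ is \emph{live} and displays a chain. In
a live state a player may make a \emph{move} by naming a link of this chain. The
process then grants or refuses the link, and passes to a state of no larger
weight. The distribution of this response depends only on the state and the
link, and the link is granted with probability at least $1/2$. For every
randomized player who stops with probability one, we require
\begin{equation}\label{eq:loss}
\E\big[W-U_{\rm end}\big]\le\E\Big[\sum_{\rm moves}\frac1U\Big],
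\end{equation}
where each term uses the weight just before the move.

\item \emph{A realization.} A random \emph{secret} from a finite set determines a
vector $w$ with $e(w)=1$. The realization is a rule for responding to moves that
may use the secret and private coins. Every link that it grants is true at $w$.
Against any player whose coins are independent of the secret and the private
coins, the states and responses have the same distribution as in the public
process.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:use}
If there is an adversary of dimension at most $d$, size at most $n$ and weight
$W$, then $\R(\Sort(n,d))\ge W^2/8$.
\end{Lem}

\begin{proof}
The items are the forms in the layers, padded with zero coordinates and with
arbitrary further items. Draw the secret. Perturb $w$ so that all scores are
distinct and all strict inequalities among the forms are preserved.

While the weight exceeds $W/2$, the oracle treats a trial $\pi$ as follows. If
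$\pi$ puts $e$ before $0$, it returns this pair. Otherwise the displayed chain is
not increasing in $\pi$, so it has a link for which $\pi$ does not put $p_{i-1}$
before $p_i$. The oracle makes a move on that link, using the realization. If the
link is granted, it is true, and the oracle returns the pair. If it is refused,
the oracle tries again in the new state. Once the weight is at most $W/2$, the
oracle answers in any truthful way.

Let $\tau$ be the number of trials, and assume $\E\tau<\infty$. No trial is
confirmed while the weight exceeds $W/2$. So the algorithm and the oracle's choice
of links together form a player who stops when the weight first falls to $W/2$ or
below. Each move is granted with probability at least $1/2$, and each trial leads
to at most one granted move. The expected number of moves is therefore at most
$2\E\tau$, and \eqref{eq:loss} gives $W/2\le(2/W)\cdot2\E\tau$. By averaging, the
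bound $\E\tau\ge W^2/8$ holds for some fixed secret and fixed coins of the oracle.
\end{proof}

The starting point of the construction is binary search.

\begin{Lem}\label{lem:base}
For every integer $k\ge1$ there is an adversary of dimension $2$, size $2^k+1$
and weight $\sqrt k$.
\end{Lem}

\begin{proof}
The coordinates are $e$ and $z$, and the layers are $\{e\}$,
$\{z-3te:0<t<2^k\}$ and $\{0\}$. The secret is a uniform
$a\in\{0,\dots,2^k-1\}$, and $w=(1,3a+2)$. In the chain $(e,\,z-3te,\,0)$, the
first link is true exactly when $a\ge t$, and the second exactly when $a<t$.

A state is a dyadic interval, initially the whole range. An interval of length
$2^v$ has weight $v/\sqrt k$. If $v>0$, it displays the chain whose $t$ is the
least element of its upper half. A move passes to a random half, and grants the
link if the link is true for the values in that half. The realization passes to
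the half containing $a$. Each move lowers the weight by $1/\sqrt k\le1/U$, which
gives \eqref{eq:loss}.
\end{proof}

\subsection{Composition}

\begin{Lem}\label{lem:comp}
Let $\mcA$ be an adversary of dimension $D$, size $S$ and weight $W$. Let $b\ge2$
and $N\ge1$ be integers, and let $0<\eta\le1/4$. Then there is an adversary with
\[
\text{dimension}\le bD+b^2N,\qquad
\text{size}\le2b^2N(bN+1)^{N-1}S,\qquad
\text{weight}=\frac{(1-3\eta)\,bW}{\sqrt{1+2/(N\eta^4)}}.
\]
\end{Lem}

\noindent{\em Idea of the proof.}
We join the chains of $b$ copies of $\mcA$ end to end. The junctions are fresh
variables in each round. The hidden vector makes the joined chain rise steeply
through every copy except the survivor of the round, so that all links of the
other copies are true. Progress in those copies is undone when the round ends.
The survivor is chosen with probability roughly proportional to its remaining
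weight. A move on a copy of weight $U_j$ costs that copy about $1/U_j$, and it is
kept with probability about $U_j/\sum_iU_i$. The expected cost is thus about
$1/\sum_iU_i$, which is \eqref{eq:loss} for the sum of the weights. A copy takes
part only until it has survived $N$ times, and this limits the number of items.
\hfill$\square$

\begin{proof}[Formal Proof of Lemma~\ref{lem:comp}]
Let $Q=bN$. There will be at most $Q$ rounds.

\medskip\noindent\emph{Layers.}
Take $b$ copies of $\mcA$ on disjoint variables, and write $e_j$ for the form $e$
of copy $j$. Add a variable $e$ and variables $o_{j,r}$ for $1\le j<b$ and
$r\in[Q]$. Put $o_{0,r}=e$ and $o_{b,r}=0$. The dimension is at most $bD+b^2N$.

Let $B\ge1$ bound $|p(w)-p'(w)|$ over all forms $p,p'$ in the layers of $\mcA$ and
all its secrets, and let $K=3bsB$. For $I\subseteq[Q]$, define
\[
\phi(I)=\sum_{r\in I}2^{Q-r},\qquad c_I=K^{-\phi(I)}.
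\]
Given a round $r$, a copy $j$, a chain $p_0,\dots,p_s$ of that copy and a
\emph{multiplier} $c\in\{0\}\cup\{c_I:|I|<N\}$, define the \emph{segment}
\[
q_i=\Big(1-\frac is\Big)o_{j-1,r}+\frac is\,o_{j,r}
+c\,\Big(p_i-\Big(1-\frac is\Big)e_j\Big),\qquad0\le i\le s.
\]
It runs from $q_0=o_{j-1,r}$ to $q_s=o_{j,r}$, and
\begin{equation}\label{eq:link}
q_i-q_{i-1}=c\,(p_i-p_{i-1})+\frac{o_{j,r}-o_{j-1,r}+c\,e_j}{s}.
\end{equation}
Segments for $j=1,\dots,b$ in a common round join into a chain from $e$ to $0$.
Layer $(j-1)s+i$ consists of all the forms $q_i$ of copy $j$. There are at most
$(Q+1)^{N-1}+1$ multipliers, so the size is at most $2bQ(Q+1)^{N-1}S$.

\medskip\noindent\emph{The secret.}
The secret consists of independent uniform \emph{survivors}
$i_1,\dots,i_Q\in[b]$ and independent secrets of the copies. Let
$w_1,\dots,w_b$ be the vectors of the latter. Write $I_j=\{r:i_r=j\}$, and let
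$c_{j,r}=c_{I_j\cap[r-1]}$. Note that $c_{j,r}$ depends only on the survivors of
rounds before $r$.

\begin{Claim}\label{cl:true}
The secret determines a vector $w$ with $e(w)=1$ that has the following
properties in every round $r$.
\begin{enumerate}
\item[(i)] If $j\ne i_r$, every link of every segment of copy $j$ with multiplier
$0$ or $c_{j,r}$ is true at $w$.
\item[(ii)] If $j=i_r$, a link of a segment of copy $j$ with multiplier $c_{j,r}$
is true at $w$ whenever the corresponding link of the copy is true at $w_j$.
\end{enumerate}
\end{Claim}

\begin{proof}
Set $e=1$, and give copy $j$ the values $K^{\phi(I_j)}w_j$. Fix $r$, and let
$H=K^{2^{Q-r}-1}\ge1$. We have $c_{j,r}\,e_j(w)=K^{\phi(I_j\setminus[r-1])}$. This
is at least $KH$ for $j=i_r$, and at most $H$ for $j\ne i_r$.

Choose the variables $o_{j,r}$ so that $o_{j,r}-o_{j-1,r}=2sBH$ for all
$j\ne i_r$. The $b$ differences add up to $-1$, so the one for $j=i_r$ is at least
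$-2bsBH$. For $j\ne i_r$, the first term of \eqref{eq:link} is at least $-BH$ and
the second is at least $2BH$. For $j=i_r$, the second term is at least
$(K-2bsB)H/s>0$, and the first has the sign of $(p_i-p_{i-1})(w_j)$.
\end{proof}

\noindent\emph{The public process.}
Let $\Delta=\eta W$ and $f=\lceil\eta b\rceil$. Each copy has a \emph{saved} state
and a \emph{working} state, both initially the initial state of $\mcA$. Let $U_j$
be the weight of the saved state of copy $j$, and let $\rho$ be the number of
finished rounds. Define
\[
V=\sum_jU_j-3\eta bW-\rho W/N.
\]
The weight of the composed state will be a fixed positive multiple of $V$. This
quantity never increases, and it is constant within a round. A new round
$r=\rho+1$ is started only if $V>0$, which implies $r\le Q$.

At the start of a round, every working state is reset to the saved state. Call
copy $j$ \emph{eligible} if it has survived fewer than $N$ rounds and
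$U_j\ge2\Delta$. Put $\lambda_j=U_j-\Delta$ if it is eligible, and $\lambda_j=0$
otherwise. At most $\rho/N$ copies have survived $N$ or more rounds, so
\begin{equation}\label{eq:mass}
\sum_j\lambda_j\ge\sum_j(U_j-2\Delta)-\rho W/N=V+\eta bW.
\end{equation}
The round has an unrevealed survivor $i_r$, uniform in $[b]$, and an independent
uniform $\xi_r\in[0,W-\Delta)$. It is \emph{void} if $\xi_r\ge\lambda_{i_r}$. The
process first reveals whether the round is void. If so, it reveals $i_r$, and the
round is finished. Otherwise it declares the eligible copies \emph{open} and the
others \emph{closed}. The first round is never void.

During a round, an open copy $j$ displays the segment formed from its working
chain with multiplier $c_{j,r}$. A closed copy displays the segment with
multiplier $0$. A move on a link of copy $j$ is handled as follows.
\begin{itemize}
\item If $j$ is closed, the link is granted and nothing changes.
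\item If $j$ is open, the corresponding move is made in its working state, and the
response is passed on. If the working weight is now less than $\lambda_j$, the
process \emph{tests} $j$ by revealing whether $i_r=j$. If the test succeeds, or if
it is the $f$th failed test of the round, the round is finished: $i_r$ is revealed
and the working state of copy $i_r$ is saved. After any other failed test, $j$
becomes closed.
\end{itemize}
The state records everything revealed so far, apart from discarded working states.
Each new fact about $(i_r,\xi_r)$ is drawn from its conditional distribution given
the state. Equivalently, the pairs may be drawn in advance, since they affect the
process only through the facts revealed.

Before every move, each open copy has working weight at least
$\lambda_j\ge\Delta$, so its state is live. The survivor is open. Given the public
history, it equals an open copy $j$ with probability proportional to $\lambda_j$.
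Failed tests have closed at most $f-1<\eta b$ copies in this round, so by
\eqref{eq:mass} the open copies have total $\lambda$ at least $V$. Hence, for open
$j$,
\begin{equation}\label{eq:hazard}
\eta/b\le\Pr[i_r=j\mid\text{history}]\le\lambda_j/V.
\end{equation}
The same bounds hold just before $j$ is tested.

\medskip\noindent\emph{The loss of weight.}
Fix a player, and draw all pairs $(i_r,\xi_r)$ in advance. Consider the moves made
in the working state of copy $j$ during rounds with $i_r=j$, including a last
unfinished round. They form one uninterrupted run of the public process of $\mcA$
from its initial state. We call it the \emph{retained run} of $j$. Everything
else, including the discarded runs of copy $j$, can be simulated by a player with
independent coins. So \eqref{eq:loss} applies to each retained run.

Let $X$ be the total weight lost in the $b$ retained runs. A move on an open copy
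$j$ is retained with conditional probability at most $\lambda_j/V$, and is made at
working weight at least $\lambda_j$. Therefore
\begin{equation}\label{eq:X}
\E X\le\E\Big[\sum_{\rm moves}\frac1V\Big].
\end{equation}

Next we bound the final value of $\rho$. The saved weights lose at most $X$ in
total. Each successful test lowers a saved weight by more than $\Delta$, so the
number $G$ of successful tests is at most $X/\Delta$. By \eqref{eq:hazard}, the
expected number of tests is at most $(b/\eta)\E G$. A finished round that is not
void has a successful test or at least $\eta b$ failed ones. The expected number of
such rounds is thus at most $(1+\eta^{-2})\E G\le2\eta^{-2}\E G$.

By \eqref{eq:mass}, each round is non-void with conditional probability at least
$\eta$. So each finished non-void round is followed by at most $1/\eta-1$
consecutive void rounds in expectation. As the first round is not void,
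\[
\E\rho\le2\eta^{-3}\,\E G\le\frac{2\,\E X}{\eta^4W}.
\]
Let $\gamma=1+2/(N\eta^4)$. The expected decrease of $V$ is at most
$\E X+(W/N)\E\rho\le\gamma\,\E X$. We define the weight of the composed state to be
$U=V/\sqrt\gamma$. Then \eqref{eq:X} gives \eqref{eq:loss}, and the initial weight
is as claimed.

\medskip\noindent\emph{The realization.}
Take the survivors from the secret, and draw the $\xi_r$ privately. Answer the
moves in the retained run of copy $j$ by the realization of $\mcA$ with the secret
of that copy. Answer all other moves on open copies by the public process of
$\mcA$, with fresh coins. Every granted link is true by Claim~\ref{cl:true}: part
(ii) covers the survivor, which is never closed, and part (i) covers the rest.

The retained run of copy $j$ is played against a player whose coins are independent
of that copy's secret and private coins. Replacing its realization by the public
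process therefore leaves the distribution of the history unchanged. After doing
this for $j=1,\dots,b$ in turn, we have the composed public process.
\end{proof}

\subsection{The Recursion}

We use Lemma~\ref{lem:comp} in two ways. With large $N$ it loses almost no weight,
but it needs many items. With $N=1$ it loses a constant factor, but it multiplies
the size by only $2b^2$. We use the first setting for the inner levels and the
second for the outer ones.

\begin{Lem}\label{lem:rec}
There is a constant $C\ge1$ with the following property. For all integers $k\ge1$,
$u\ge0$ and $1\le a\le A\le2^ua$, there is an adversary with
\[
\text{dimension}\le(C+u)2^A,\qquad
\text{size}\le2^{2A+Ca+u+k+1},\qquad
\text{weight}^2\ge\frac{4^Ak}{2^{14u}C}.
\]
\end{Lem}

\begin{proof}
\emph{Inner levels.} We first construct an adversary of dimension at most $C2^a$,
size at most $2^{Ca+k+1}$ and squared weight at least $4^ak/C$.

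Let $a_0=a$. While $a_{i-1}>0$, put $\beta_i=\lceil a_{i-1}/4\rceil$ and
$a_i=a_{i-1}-\beta_i$. Let $h$ be the index with $a_h=0$. The numbers
$a_0,\dots,a_{h-1}$ are distinct positive integers, and $a_i\le(3/4)^ia$. Set
\[
b_i=2^{\beta_i},\qquad\eta_i=\frac1{8\min\{i,a_{i-1}\}^2},\qquad N_i=\eta_i^{-5}.
\]
Start from Lemma~\ref{lem:base}, and apply Lemma~\ref{lem:comp} with
$(b_i,N_i,\eta_i)$ for $i=h,\dots,1$.

Level $i$ multiplies the weight by
$b_i(1-3\eta_i)/\sqrt{1+2\eta_i}\ge b_i(1-4\eta_i)$. We have $4\eta_i\le1/2$ and
$\sum_i\eta_i\le\sum_i(i^{-2}+a_{i-1}^{-2})=O(1)$. So the final weight is
$\Omega(2^a\sqrt k)$.

Let $D_{i-1}$ be the dimension after level $i$ is applied, with $D_h=2$. Since
$2\beta_i\le a_{i-1}/2+2$,
\[
\frac{D_{i-1}}{2^{a_{i-1}}}\le\frac{D_i}{2^{a_i}}+N_i\,2^{2\beta_i-a_{i-1}}
\le\frac{D_i}{2^{a_i}}+O\big(a_{i-1}^{10}\,2^{-a_{i-1}/2}\big).
\]
The last terms have a bounded sum, so $D_0=O(2^a)$.

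Level $i$ adds $O(N_i(\beta_i+\log N_i))=O(i^{10}a_{i-1})$ to the logarithm of the
size. These terms add up to $O\big(a\sum_ii^{10}(3/4)^i\big)=O(a)$.

\emph{Outer levels.} Now apply Lemma~\ref{lem:comp} with $N=1$ and $\eta=1/4$. If
the current exponent is $a'$, initially $a$, we take $b=2^\beta$ with
$1\le\beta\le a'$ and pass to the exponent $a'+\beta$. We reach $A$ in at most $u$
such steps. A step takes dimension $C'2^{a'}$ to at most $(C'+1)2^{a'+\beta}$. It
multiplies the size by at most $2b^2$, and the squared weight by
$b^2/(16\cdot513)\ge b^2/2^{14}$. The product of the values $b$ is $2^{A-a}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
By Lemma~\ref{lem:use}, it suffices to find adversaries with the right parameters.
At least one trial is always made, so in (a) we may assume that $M$ is large, and
in (b) that $n$ is large in terms of $\epsilon$.

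(a) Apply Lemma~\ref{lem:rec} with $a=k=1$ and $u=\lceil\log A\rceil$. The squared
dimension and the size are both $O(A4^A)$, and the squared weight is
$\Omega(4^A/A^{14})$. Let $A$ be the largest integer with $4^A\le cM/\log M$, for a
small constant $c>0$. Then the dimension is at most $\sqrt M\le d$, the size is at
most $M\le n$, and the squared weight is $\Omega(M/\log^{15}M)$.

(b) Fix $u$ with $C/2^u\le\epsilon/4$. If $d<2(C+u)$, then Lemma~\ref{lem:base}
already gives $\Omega(\log n)=\Omega(d^2\log n)$. Otherwise let
\[
A=\Big\lfloor\log\frac d{C+u}\Big\rfloor,\qquad
a=\Big\lceil\frac A{2^u}\Big\rceil,\qquad
\theta=\frac{\epsilon}{8+4\epsilon},\qquad k=\lceil\theta\log n\rceil.
\]
Lemma~\ref{lem:rec} gives dimension at most $d$ and squared weight
$\Omega(d^2\log n)$. Since $Ca\le\epsilon A/4+C$ and
$d^{2+\epsilon/4}\le n^{1-3\theta}$, the size is at most
$2^{C+u+2}n^{1-2\theta}\le n$.
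\end{proof}

\section{Stable Matching}\label{sec:sm}

Consider $\SM$ with $n$ men and $n$ women, where a trial is a perfect matching and
an error is a blocking pair. Suppose that all women rank the men in the same known
order. Suppose also that each woman has a known feature vector in $\mbR^d$, and
that all men rank the women by the same hidden linear score.

\begin{Cor}
The trial complexity of these markets satisfies the bounds of
Theorem~\ref{thm:sort}.
\end{Cor}

\begin{proof}
A perfect matching corresponds to an order of the women, obtained by listing them
according to the ranks of their partners. A man and a woman form a blocking pair
exactly when he is ranked above her partner and she scores higher than his. So the
blocking pairs correspond to the wrongly ordered pairs of women, and the problem is
$\Sort(n,d)$.
\end{proof}

\section{Concluding Remarks}

When errors are linear in $d$ hidden parameters, the worst-case number of trials
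grows like $d^2$, until it reaches the bound that holds without any linear
structure. We leave the following questions open.
\begin{itemize}
\item For $n\le d^{2+o(1)}$, our bounds on sorting are a polylogarithmic factor
apart, and we have not optimized the exponent $15$. For $d=n^{2/3}$, say, is the
complexity $\Theta(n)$ or $\Theta(n\log n)$?
\item In Theorem~\ref{thm:feas}, can $\log m$ in the upper bound be replaced by
$\log(2+m/d^2)$? This would make the theorem tight for all parameters.
\item The coordinates in Theorem~\ref{thm:sort}(b) can have exponentially many
bits. What is the complexity when the features are small integers?
\item Suppose that every agent in a matching market has a separate hidden scoring
vector. Does the factor $d^2$ then appear once per agent?
\end{itemize}

\end{document}
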